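\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\Side}{\operatorname{Side}}
\newcommand{\All}{\operatorname{All}}

\title{Bicriteria Knapsack and Scheduling on Two Unrelated Machines\\
in $\Ot(n+\eps^{-3/2})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

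\begin{document}
\maketitle

\begin{abstract}
A \emph{weak}, or \emph{bicriteria}, approximation scheme for 0-1 Knapsack may
lose an $\eps$ fraction of the optimal profit and may exceed the capacity by an
$\eps$ fraction. The fastest known scheme, by Chen, Lian, Mao, and Zhang (ICALP
2025), takes $\Ot(n+\eps^{-7/4})$ time, whereas $\Ot(n+\eps^{-3/2})$ is known when
items can be reused. We close this gap with a randomized scheme for 0-1 Knapsack
that takes $\Ot(n+\eps^{-3/2})$ time and handles all smaller capacities at once.
With accuracy $\eps$ for one criterion and $\delta\le\eps$ for the other, the time
is $\Ot(n+1/(\eps\sqrt\delta))$. The same algorithm gives a
$(1+\eps)$-approximation of the makespan on two unrelated machines in
$\Ot(n+\eps^{-3/2})$ time.

We adapt the aliasing filter of Hajiaghayi, Mittal, and Seddighin so that the cost
of a monotone $(\max,+)$-convolution depends on the number of finite outputs
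instead of the length. An elementary zero-sum argument then shows that Knapsack
needs only $\Ot(1/\eps)$ such outputs in total. Conversely, an exponent below
$3/2$ for all capacities would improve the $\Ot(N^{1.5})$ bound for bounded
monotone convolution. For a single capacity it would improve the same bound for
the decision version.
\end{abstract}

\section{Introduction}

An instance of 0-1 Knapsack consists of a capacity $t$ and $n$ items with positive
weights $w_i$ and profits $p_i$. The task is to find a set of items of weight at
most $t$ whose profit is as large as possible; we denote this profit by $\OPT(t)$.
Ibarra and Kim~\cite{IK75} showed that the problem has a fully polynomial-time
approximation scheme (FPTAS). A long sequence of improvements,
including~\cite{Chan18,Jin19,DJM23}, brought the running time down to
$\Ot(n+\eps^{-2})$~\cite{CLMZ24a,Mao24}. Further progress depends on the
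\emph{$(\max,+)$-convolution}
\[
 (A\star B)[k]=\max_{i+j=k}\bigl(A[i]+B[j]\bigr),
\]
which is the $(\min,+)$-convolution up to a change of sign: a truly subquadratic
FPTAS implies a truly subquadratic convolution algorithm~\cite{CMWW19,KPS17}.
Since the work of Alman and Vassilevska Williams~\cite{AV26}, both are known to
exist~\cite{CLMZ26}, but their exponents remain near $2$.

Considerably faster schemes are possible if the capacity is relaxed as well. A
\emph{weak approximation scheme} returns a set of weight at most $(1+\eps)t$ and
profit at least $(1-\eps)\OPT(t)$. Both coordinates can then be rounded, so two
subproblems can be combined by a \emph{bounded monotone} convolution, whose inputs
are monotone sequences of length $N$ with entries in $\set{0,\dots,O(N)}$. Chan
and Lewenstein~\cite{CL15} broke the quadratic bound for this case, and Chi, Duan,
Xie, and Zhang~\cite{CDXZ22} (CDXZ) reached $\Ot(N^{1.5})$. Bringmann and
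Cassis~\cite{BC22} deduced a weak scheme with running time $\Ot(n+\eps^{-3/2})$
for Unbounded Knapsack, where unlimited supply allows repeated squaring. The 0-1
problem has no such shortcut. Its first truly subquadratic weak scheme is due to
Chen, Lian, Mao, and Zhang~\cite{CLMZ25}, and their bound of $\Ot(n+\eps^{-7/4})$
is the best one known to us. This leaves open whether the 0-1 problem also has
exponent $3/2$.

We show that it does. Our starting point is the recent work of Hajiaghayi, Mittal,
and Seddighin~\cite{HMS26} on sequences that consist of few monotone subsequences.
Their \emph{aliasing filter} lets the CDXZ algorithm work on a monotone sequence
from which an arbitrary set of entries is missing. They use it to tolerate missing
entries. We use it to save time on them, and we organize Knapsack so that, when
many convolutions are needed, most of their entries are missing.

\subsection{Our Results}

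\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Result & Reference\\
\midrule
0-1 Knapsack, both accuracies $\eps$ & $\Ot(n+\eps^{-3/2})$, Monte Carlo & \ref{cor:knapsack}\\
0-1 Knapsack, accuracies $\eps$ and $\delta\le\eps$ & $\Ot(n+1/(\eps\sqrt\delta))$, Monte Carlo & \ref{cor:knapsack}\\
makespan on two unrelated machines & $\Ot(n+\eps^{-3/2})$, Monte Carlo & \ref{cor:machines}\\
strictly monotone convolution, $z$ outputs & $\Ot(z\sqrt{U+1})$, Las Vegas & \ref{thm:sparse}\\
bounded monotone convolution $\to$ Knapsack & $n,\,1/\eps=O(N)$ & \ref{prop:reduction}\\
\bottomrule
\end{tabular}
\caption{Overview of the bounds. All running times are expected. In the fourth
row, the finite entries lie in $\set{0,\dots,U}$ and $z$ counts the finite outputs.}
\label{tab:results}
\end{table}

The bounds are collected in Table~\ref{tab:results}. In the approximation results,
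$\Ot(\cdot)$ hides powers of $\log(2n/(\eps\delta))$, and \emph{with high
probability} means that the failure probability is at most an arbitrary fixed
power of $\eps\delta/(2n)$.

\emph{Knapsack.}
We approximate the entire trade-off between weight and profit, in the same sense
as~\cite{CLMZ25}. An \emph{$(\eps,\delta)$-frontier} is a list of pairs $(W,Q)$
with two properties. For each pair there is a set of items of weight at most $W$
and profit at least $Q$. For each $t'\in[0,t]$ there is a pair with
$W\le t'+\eps t$ and $Q\ge\OPT(t')-\delta\,\OPT(t)$.

\begin{theorem}[see Corollary~\ref{cor:knapsack}]
For $\eps,\delta\in(0,1)$, an $(\eps,\delta)$-frontier of a 0-1 Knapsack instance
can be computed with high probability in expected time
\[
 \Ot\Bigl(n+\min\Bigl\{\frac1{\eps\sqrt\delta},\ \frac1{\delta\sqrt\eps}\Bigr\}\Bigr).
\]
The set of items for any one pair can be recovered within the same time.
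\end{theorem}

Setting $\delta=\eps$ and $t'=t$ gives the weak scheme with exponent $3/2$. The
bound stays truly subquadratic in $1/\eps$ even if one of the two criteria is
required to have accuracy $\eps^{2-\Omega(1)}$.

\emph{Two unrelated machines.}
In the problem $R2\,\|\,C_{\max}$, job $j$ takes time $a_j$ on the first machine
and $b_j$ on the second, and the larger of the two loads is to be minimized. An
FPTAS goes back to Horowitz and Sahni~\cite{HS76}, and time
$O(n)+\eps^{-O(1)}$ is known~\cite{FJM08}. The best earlier exponent that we know
is the $7/4$ obtainable from~\cite{CLMZ25}. Here no constraint has to be relaxed.

\begin{corollary}[see Corollary~\ref{cor:machines}]
$R2\,\|\,C_{\max}$ has a randomized FPTAS with expected running time
$\Ot(n+\eps^{-3/2})$.
\end{corollary}

\emph{Sparse monotone sequences.}
Both results rest on an output-sensitive form of the algorithm of~\cite{HMS26} for
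monotone sequences with missing entries.

\begin{theorem}[see Theorem~\ref{thm:sparse}]
Let $A$ and $B$ be monotone sequences with entries in $\set{0,\dots,U}$, defined
on finite sets $S_A,S_B\subseteq\Z$. A Las Vegas algorithm computes $A\star B$ in
expected time $\Ot(|S_A+S_B|\sqrt{U+|S_A|})$.
\end{theorem}

For supports in $\set{0,\dots,N-1}$, the bound of~\cite{HMS26} is
$\Ot(N\sqrt{U+N})$. Ours depends on $N$ only through logarithmic factors.

\emph{A matching reduction.}
The exponent $3/2$ cannot be lowered without progress on convolution itself. This
is a reduction, and we claim no unconditional lower bound.

\begin{proposition}[see Proposition~\ref{prop:reduction}]
If $(\eps,\eps)$-frontiers can be computed in time $\Ot((n+1/\eps)^{c})$ for some
$c\ge1$, then bounded monotone convolution takes time $\Ot(N^{c})$. If a weak
scheme for a single capacity has this running time, then for bounded monotone
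$A,B$ and a given $C$, the entrywise inequality $A\star B\le C$ can be decided in
time $\Ot(N^c)$.
\end{proposition}

\subsection{Technical Overview}

\emph{Where the time goes.}
Let $\delta=\eps$. Suppose that all items have roughly the same size and that the
solution uses $K$ of them. The standard approach~\cite{Bri17,Chan18} scatters the
items over the leaves of a binary tree with about $K$ leaves and combines rounded
tables from the bottom up. A node at depth $j$ carries a $2^{-j}$ share of the
solution, but it also receives only a $2^{-j}$ share of the error budget. Every
table therefore has length about $1/\eps$, and the total time is about
$K\eps^{-3/2}$. We keep these lengths, and arrange that the tables of one level
have only $\Ot(1/\eps)$ finite entries together.

\emph{Sparse monotone sequences.}
CDXZ count pairs by their value modulo a random prime and subtract the false
matches, which they track in runs of consecutive indices called segments. The
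counting can be done with sparse polynomial multiplication. The subtraction is
harder, because with irregular supports the length of a segment does not tell us
how many actual pairs it contains. The aliasing filter of~\cite{HMS26} addresses
exactly this point. At each level of precision, a second random prime removes most
false segments from the count, and the survivors are inspected index by index.
Every remaining cost can be charged to a finite output.

\emph{Why the tables are sparse.}
Describe a solution by the items that it adds to and removes from a greedy prefix.
Suppose that it adds no more weight than it removes, and group the additions by
how much profit they give up. If many nodes of one level have many different sums,
then each of them offers many ways to replace some additions by fewer additions of
the same group. By also undoing some removals, the node can move the total weight
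in either direction. A sampling argument finds moves at distinct nodes whose
weights almost cancel. Hence a solution that cannot be shortened in this way
certifies that every level is sparse. The algorithm never finds this solution
explicitly. It tries each possible size up to a factor of two and abandons the
attempts that become dense.

\emph{All capacities.}
The argument applies only to the lighter side of an exchange, because the heavier
side supplies the changes to be undone. We therefore split the items at the median
ratio of profit to weight. For any given solution, one half is the lighter side
and the other half is handled recursively. The solution thus meets only
logarithmically many tables, and each of them may use nearly the whole error
budget. As a result, the cost of a recursive call is proportional to its number of
items.

\subsection{Related Work}

The idea that a tree of sumsets is either sparse or has useful additive structure
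comes from the algorithms of Chen, Lian, Mao, and Zhang for Partition and Subset
Sum~\cite{CLMZ24b,CLMZ24c}. They use long arithmetic progressions in sumsets, and
there are no profits. Exchange bounds in terms of profit-to-weight ratios appear
in~\cite{Jin19,DJM23,CLMZ25}. Our zero-sum lemma is in the spirit of the rainbow
version of the Caccetta--H\"aggkvist conjecture~\cite{ADH19}; we can afford a
logarithmic loss, which makes the proof short. For exchange arguments in exact
Knapsack algorithms, see~\cite{Vau26,Zhou26}.

The CDXZ algorithm has been extended to general value ranges~\cite{BDP24}, adapted
to counting~\cite{FJ25}, and derandomized~\cite{JPSX26}. Gokaj et al.~\cite{GKST26}
use it to approximate Pareto sums. Fischer, Jin, and Xu~\cite{FJX26} relate the
exponent $3/2$ for one monotone input to the exponent $2$ for bounded inputs.

\emph{Organization.}
Section~\ref{sec:prelim} states two known tools. Section~\ref{sec:sparse} contains
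the convolution algorithm, Section~\ref{sec:front} the approximation schemes, and
Section~\ref{sec:reduction} the converse reduction. Section~\ref{sec:prov} records
the origin of the ideas.

\section{Preliminaries}
\label{sec:prelim}

We use a word RAM in which the input numbers, and all integers polynomial in the
parameters, occupy $O(1)$ words. A sequence $A$ with \emph{support} $S_A$ is given
as a sorted list of the pairs $(i,A[i])$ with $i\in S_A$; its other entries are
$-\infty$. It is \emph{monotone} if it is non-decreasing or non-increasing on
$S_A$. The support of $A\star B$ is $S_A+S_B=\set{i+j:i\in S_A,\ j\in S_B}$.

\begin{lemma}[Sparse multiplication~\cite{BFN22}]
\label{lem:mult}
Let two nonzero polynomials with nonnegative integer coefficients be given as
lists of terms, with degrees and coefficients at most $N$. If their product has
$z$ nonzero terms, it can be computed deterministically in time
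$z\cdot\log^{O(1)}(N+2)$.
\end{lemma}

Shifting exponents and applying Kronecker substitution extends this to two
variables and to negative exponents.

\begin{lemma}
\label{lem:prime}
Let $P\ge2$ be an integer. A uniformly random prime $p\in[P,2P]$ can be drawn in
time $\Ot(P)$, and it divides a fixed integer $a\ne0$ with probability
$O(\log(|a|+1)/P)$.
\end{lemma}

\begin{proof}
A sieve lists the primes in the interval. There are $\Omega(P/\log P)$ of them,
and at most $\log|a|/\log P$ divide $a$.
\end{proof}

\section{Monotone Sequences with Sparse Supports}
\label{sec:sparse}

In this section, $\Ot(\cdot)$ hides powers of $\log(N+U+2)$.

\begin{theorem}
\label{thm:sparse}
Let $A,B$ be monotone sequences with nonempty supports
$S_A,S_B\subseteq[-N,N]$ and entries in $\set{0,\dots,U}$, and let $z=|S_A+S_B|$.
A Las Vegas algorithm computes $A\star B$ in expected time
$\Ot(z\sqrt{U+|S_A|})$.
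\end{theorem}

The filled sequence, the aliasing filter, and the analysis by cells are taken
from~\cite{HMS26}. We let segments run over the support only, use sparse
multiplication, and refine the binary expansion of $A[i]/p$, which avoids a
separate treatment of high and low parts.

\subsection{Setup}

Write $C=A\star B$. An \emph{output} is an element $k$ of $S_A+S_B$, and
$i\in S_A$ is \emph{valid} for $k$ if $k-i\in S_B$.

\emph{Parameters.}
Let $P=\ceil{\sqrt{U+|S_A|}}+1$, and define $h$ by $4P\le2^h<8P$. Draw a prime
$p\in[P,2P]$ and, for $\lambda=1,\dots,h$, a prime
$q_\lambda\in[2^{h-\lambda+1},2^{h-\lambda+2}]$, all uniformly and independently.
The modulus at level $\lambda$ is $m_\lambda=2^\lambda q_\lambda<32P$.

\emph{Filling and rounding.}
For $j\in\Z$, let $\bar B[j]=B[j']$, where $j'$ is the largest element of $S_B$
that is at most $j$, or $j'=\min S_B$ if there is none. Then $\bar B$ is monotone
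on $\Z$, extends $B$, and can be evaluated by binary search. For
$0\le\lambda\le h$, an output $k$, and $i\in S_A$, put
\begin{gather*}
 A_\lambda[i]=\floor{2^\lambda A[i]/p},\qquad
 B_\lambda[j]=\floor{2^\lambda\bar B[j]/p},\qquad
 f_\lambda(k,i)=A_\lambda[i]+B_\lambda[k-i],\\
 C_\lambda[k]=\max_{i\text{ valid}}f_\lambda(k,i),\qquad
 \Delta(k,i)=A[i]+\bar B[k-i]-C[k].
\end{gather*}
Note that $\Delta(k,i)\in[-2U,2U]$ is determined by the input.

\begin{lemma}
\label{lem:levels}
For every output $k$ and every $i\in S_A$:
\begin{enumerate}[label=(\alph*)]
\item if $\lambda\ge1$, then $f_\lambda(k,i)-2f_{\lambda-1}(k,i)$ and
$C_\lambda[k]-2C_{\lambda-1}[k]$ lie in $\set{0,1,2}$;
\item $|f_\lambda(k,i)-C_\lambda[k]-2^\lambda\Delta(k,i)/p|<2$;
\item $C[k]=\ceil{p\,C_h[k]/2^h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\floor{2a}-2\floor a\in\set{0,1}$ and from taking maxima
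over valid indices. Two floors lose less than $2$ together. Hence
$2^\lambda(A[i]+\bar B[k-i])/p-f_\lambda(k,i)\in[0,2)$, and after taking maxima,
$2^\lambda C[k]/p-C_\lambda[k]\in[0,2)$. Subtracting these gives (b). For
$\lambda=h$, the second relation and $2p\le2^h$ give
$C[k]-1<p\,C_h[k]/2^h\le C[k]$, which is (c).
\end{proof}

\subsection{Segments}

\begin{definition}
A \emph{level-$\lambda$ segment} of an output $k$ is a maximal run $\tau$ of
consecutive elements $i$ of $S_A$ on which both $A_\lambda[i]$ and
$B_\lambda[k-i]$ are constant. Let $f_\lambda(\tau)$ be their sum. The segment is
\emph{tracked} if $|f_\lambda(\tau)-C_\lambda[k]-2^\lambda\xi|\le2$ for some
integer $\xi\ne0$. For $\lambda\ge1$, the \emph{targets} of $k$ are the three
numbers $2C_{\lambda-1}[k]+\set{0,1,2}$.
\end{definition}

Since $A_{\lambda-1}=\floor{A_\lambda/2}$ and likewise for $B$, a segment of level
$\lambda\ge1$ lies in one segment of level $\lambda-1$, its \emph{parent}. On the
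parent, each of $A_\lambda[i]$ and $B_\lambda[k-i]$ is monotone and takes at most
two values. So a parent has at most three children, and binary search finds them.

\begin{lemma}[Containment]
\label{lem:contain}
Let $\tau$ be a segment of $k$ at level $\lambda\ge1$, and let $u$ be a target. If
$|f_\lambda(\tau)-u-2^\lambda\xi|\le2$ for an integer $\xi\neq0$, then the parent
of $\tau$ is tracked. In particular, tracked segments have tracked parents.
\end{lemma}

\begin{proof}
Let $\tau'$ be the parent and $e=f_{\lambda-1}(\tau')-C_{\lambda-1}[k]$. By
Lemma~\ref{lem:levels}(a), $|f_\lambda(\tau)-u-2e|\le2$. Thus
$|2e-2^\lambda\xi|\le4$, and so $|e-2^{\lambda-1}\xi|\le2$. For the last claim,
note that $C_\lambda[k]$ is a target.
\end{proof}

\subsection{The Algorithm}

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Read off all outputs and $C_0$ from the product of
$\sum_{i\in S_A}x^iy^{A_0[i]}$ and $\sum_{j\in S_B}x^jy^{B_0[j]}$. For each output,
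list its level-$0$ segments by binary search and keep the tracked ones.
\item For $\lambda=1,\dots,h$:
\begin{enumerate}[label=(\alph*)]
\item Multiply $\sum_{i\in S_A}x^iy^{A_\lambda[i]\bmod m_\lambda}$ by
$\sum_{j\in S_B}x^jy^{B_\lambda[j]\bmod m_\lambda}$. For each output $k$ and
target $u$, add two coefficients to obtain the number $\nu(k,u)$ of valid $i$ with
$f_\lambda(k,i)\equiv u\pmod{m_\lambda}$.
\item Split the tracked segments of level $\lambda-1$ into their children. A child
$\tau$ is \emph{aliased} for a target $u$ if $f_\lambda(\tau)-u$ is a nonzero
multiple of $m_\lambda$. In that case \emph{scan} it: test each of its indices for
validity, and subtract the number of valid ones from $\nu(k,u)$.
\item Set $C_\lambda[k]$ to the largest target $u$ with $\nu(k,u)>0$. Keep all
tracked children, scanned or not.
\end{enumerate}
\item Return $\ceil{p\,C_h[k]/2^h}$ for each output $k$.
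\end{enumerate}

\subsection{Correctness}

\begin{lemma}[Invariant]
\label{lem:invariant}
For all choices of the primes, the algorithm computes $C_\lambda$ and exactly the
tracked segments at each level $\lambda$. These objects are functions of the input
and $p$ alone.
\end{lemma}

\begin{proof}
The claim is clear at level $0$. Assume it at level $\lambda-1$. A valid index
counted in Step~2(a) either has $f_\lambda(k,i)=u$, or lies in a segment $\tau$
for which $f_\lambda(\tau)-u$ is a nonzero multiple of $m_\lambda$, and hence of
$2^\lambda$. In the second case the parent of $\tau$ is tracked by
Lemma~\ref{lem:contain}, so Step~2(b) subtracts the index exactly once. It
subtracts nothing else. Thus $\nu(k,u)$ ends as the number of valid $i$ with
$f_\lambda(k,i)=u$. Since $C_\lambda[k]$ is a target, Step~2(c) finds it. By
Lemma~\ref{lem:contain}, every tracked segment is among the children examined.
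Finally, no $q_\lambda$ occurs in the definition of $C_\lambda$ or of a tracked
segment.
\end{proof}

\subsection{Running Time}

\begin{lemma}[Tracked segments]
\label{lem:tracked}
Fix an output $k$ and a level $\lambda$. In expectation over $p$, there are
$\Ot(P)$ tracked segments, and they contain $\Ot(|S_A|/2^\lambda)$ indices in
total.
\end{lemma}

\begin{proof}
Let $\sigma=P/2^\lambda\in(1/8,P]$. Call $i\in S_A$ \emph{close} if $\Delta(k,i)$
is within $10\sigma$ of a nonzero multiple of $p$. There are $O(\sigma)$ integers
within this distance of $\Delta(k,i)$. By Lemma~\ref{lem:prime}, a fixed index is
therefore close with probability $\Ot(\sigma/P)=\Ot(2^{-\lambda})$. If $i$ lies in
a tracked segment, Lemma~\ref{lem:levels}(b) gives an integer $\xi\ne0$ with
\begin{equation}
\label{eq:close}
 |\Delta(k,i)-p\xi|<4p/2^\lambda\le8\sigma .
\end{equation}
So $i$ is close, which proves the second bound.

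For the first bound, let a \emph{cell} be a maximal run in $S_A$ on which
$\floor{A[i]/\sigma}$ and $\floor{\bar B[k-i]/\sigma}$ are constant. There are at
most $2U/\sigma+1$ cells, and they do not depend on $p$. Within a cell,
$2^\lambda A[i]/p$ and $2^\lambda\bar B[k-i]/p$ are monotone and vary by less than
$1$, so the cell meets at most three segments. Also, $\Delta(k,i)$ varies by less
than $2\sigma$. By~\eqref{eq:close}, a cell that meets a tracked segment has a
close first index. The expected number of tracked segments is thus at most
$3(2U/\sigma+1)\cdot\Ot(\sigma/P)=\Ot(U/P+1)=\Ot(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The answer is correct by Lemmas~\ref{lem:invariant} and~\ref{lem:levels}(c). Each
of the $h+1$ products has $z$ distinct $x$-exponents and $y$-degree $O(P)$, so
Lemma~\ref{lem:mult} computes it in time $\Ot(zP)$. An output has at most
$2U/p+1=O(P)$ segments at level $0$. By Lemma~\ref{lem:tracked}, splitting costs
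an expected $\Ot(P)$ per output and level.

It remains to bound the scans. Condition on $p$, which fixes the children and the
targets at level $\lambda$. A child is scanned for $u$ only if
$f_\lambda(\tau)-u=2^\lambda\xi$ with $\xi\ne0$ and $q_\lambda\mid\xi$. By
Lemma~\ref{lem:prime}, this has probability $\Ot(2^{\lambda-h})$. Now average over
$p$ and apply Lemma~\ref{lem:tracked} at level $\lambda-1$. The expected number of
scanned indices per output and level is
$\Ot(2^{\lambda-h}\cdot|S_A|/2^\lambda)=\Ot(|S_A|/P)=\Ot(P)$. The total expected
time is $\Ot(zP)$.
\end{proof}

\section{Pareto Fronts of Subset Sums}
\label{sec:front}

We treat Knapsack and scheduling together, as a problem on vectors in the plane.
Collections of vectors are indexed, so equal vectors count as different elements.
For a collection $S$, let $v(S)=(x(S),y(S))$ be its sum. We want $x$ to be small
and $y$ to be large. A \emph{table over} a collection $I$ is a finite nonempty set
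of points in which each point $(x,y)$ is \emph{backed} by some $S\subseteq I$,
meaning that $x\ge x(S)$ and $y\le y(S)$.

\begin{theorem}
\label{thm:front}
Let $I$ be a collection of $n$ rational vectors $(x_i,y_i)$, and let
$\eps,\delta\in(0,1)$. In expected time $\Ot(n+1/(\eps\sqrt\delta))$ we can compute
a table over $I$ that has the following property with high probability. For every
$X\subseteq I$ with $\sum_{i\in X}|x_i|\le1$ and $\sum_{i\in X}|y_i|\le1$, it
contains a point $(x,y)$ with $x\le x(X)+\eps$ and $y\ge y(X)-\delta$. A backing
set for any one point can be found within the same time.
\end{theorem}

Throughout the proof,
\[
 \Lambda=\ceil{c_0\log_2(2n/(\eps\delta))},\qquad
 E=\ceil{\Lambda^7/\eps},\qquad F=\ceil{\Lambda^7/\delta},
\]
where $c_0$ is a sufficiently large constant. In particular,
$\log_2(64nEF)\le\Lambda/10$.

\subsection{Merging Tables}

A table \emph{covers} a point $(x_0,y_0)$ \emph{with error} $\eta$ if it contains
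some $(x,y)$ with $x\le x_0+\eta$ and $y\ge y_0-\eta$. It has \emph{slack} $\eta$
if each point differs from the sum of its backing set by at most $\eta$ in both
coordinates.

To \emph{merge} two tables $T,T'$ over disjoint collections \emph{at granularity}
$\gamma$, round all $x$-coordinates up and all $y$-coordinates down to multiples
of $\gamma$. In each table, delete the points for which another point is at least
as good in both coordinates. After division by $\gamma$ and a vertical shift, what
remains is a pair of strictly increasing sequences. Convolve them by
Theorem~\ref{thm:sparse}, and undo the shift and the division. The \emph{width} of
the merge is the number of resulting points. Their $x$-coordinates are distinct
multiples of $\gamma$.

\begin{lemma}
\label{lem:merge}
A merge produces a table over the union of the two collections. If $T,T'$ cover
$u,u'$ with errors $\eta,\eta'$, then the result covers $u+u'$ with error
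$\eta+\eta'+2\gamma$. Slacks combine in the same way. If all input points have
$|y|=\Ot(\gamma F)$, a merge of width $z$ takes expected time
$\Ot(|T|+|T'|+z\sqrt F)$.
\end{lemma}

\begin{proof}
Each resulting point is the sum of two rounded points, and we back it by the union
of their backing sets. Conversely, for every sum of two rounded points the result
has a point that is at least as good. Rounding moves a coordinate by less than
$\gamma$. The two sequences have entries at most $U=\Ot(F)$, and being strictly
increasing they have at most $U+1$ entries each. Theorem~\ref{thm:sparse} gives
the time bound.
\end{proof}

\subsection{A Zero-Sum Lemma}

\begin{lemma}
\label{lem:zero}
Let $V,\ell\ge1$ be integers. For $g=1,\dots,\ell$, let
$D_g^+\subseteq\set{0,\dots,V}$ and $D_g^-\subseteq\set{-V,\dots,0}$ have at least
$d$ elements each. If $d\ell>2(2V+1)\ln(2\ell)$, then there are a nonempty set
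$\Gamma\subseteq\set{1,\dots,\ell}$ and elements $a_g\in D_g^+\cup D_g^-$ with
$\sum_{g\in\Gamma}a_g=0$.
\end{lemma}

\begin{proof}
Since $d\le V+1$, the hypothesis forces $\ell\ge2$. Draw $u_1,\dots,u_\ell$
independently and uniformly from $\Omega=\set{-V,\dots,V}$. Let
$\Omega_g=u_g+D_g^-$ if $u_g\ge0$, and $\Omega_g=u_g+D_g^+$ otherwise. Then
$\Omega_g\subseteq\Omega$ and $|\Omega_g|\ge d$. The probability that $\Omega_g$
contains no $u_{g'}$ with $g'\neq g$ is at most
\[
 \exp\Bigl(-\frac{d(\ell-1)}{2V+1}\Bigr)\le
 \exp\Bigl(-\frac{d\ell}{2(2V+1)}\Bigr)<\frac1{2\ell}.
\]
So for some outcome there is a map $\pi$ on $\set{1,\dots,\ell}$ with
$u_{\pi(g)}\in\Omega_g$ for all $g$. Let $\Gamma$ be a cycle of $\pi$, and take
$a_g=u_{\pi(g)}-u_g$.
\end{proof}

\subsection{The Lighter Side of an Exchange}

A collection of integer vectors is \emph{uniform} if it lies in
$[E,2E]\times[F,2F]$ or in $[-2E,-E]\times[-2F,-F]$. We call it \emph{positive} or
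\emph{negative} accordingly, and its \emph{mass} is $\mu(S)=|x(S)|$. Fix a slope
$\rho=b/a$ with integers $a\in[E,2E]$ and $b\in[F,2F]$. The \emph{loss} of a
vector $(x,y)$ is $\rho x-y$, and $\loss(S)=\rho\,x(S)-y(S)$.

\begin{lemma}
\label{lem:side}
Let $r\le K$ be powers of two with $K\Lambda^2\le E$, and let $R$ be a uniform
collection with nonnegative losses. In expected time $\Ot(|R|+(r/K)E\sqrt F)$ we
can compute a table $\Side(R)$ over $R$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item It has $\Ot(rE/K)$ points, all with $|x|=\Ot(rE)$ and $|y|=\Ot(KF)$.
\item Let $X\subseteq R$ with $|X|\le r$. Let $Y$ be a uniform collection of the
opposite sign, with nonnegative losses and $\mu(Y)\ge\mu(X)$. There is a set
$Y^*\subseteq Y$, not depending on the random choices, such that $\Side(R)$ covers
$v(X)+v(Y\setminus Y^*)$ with error $O(\Lambda^3K)$ with probability at least
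$1-2^{-\Lambda/2}$.
\end{enumerate}
\end{lemma}

The algorithm knows neither $X$ nor $Y$. We first use them to define a shortened
exchange, and then show that it forces sparsity.

\emph{Loss classes.}
A nonzero loss lies in $[1/(2E),4F]$. Hence we can partition $R$ into at most
$\Lambda$ classes $R_c$ within which any loss is at most twice any other. The
vectors of loss zero form one of the classes.

\emph{The shortened exchange.}
For $X'\subseteq R$, let $\Phi(X')=\sum_c H(|X'\cap R_c|)$, where
$H(m)=\sum_{i=1}^m1/i$. We have $\Phi(X)\le\Lambda^2$. Call a pair $(X',Y')$ with
$X'\subseteq R$ and $Y'\subseteq Y$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $|X'|\le r$;
\item $\loss(X')+\loss(Y')\le\loss(X)+\loss(Y)$;
\item $0\le x(X')+x(Y')-x(X)-x(Y)\le K\,(\Phi(X)-\Phi(X'))$.
\end{enumerate}
The pair $(X,Y)$ is admissible. Fix an admissible pair $(X^*,Y^*)$ that minimizes
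$\Phi(X^*)$. By (A2), (A3), and the identity $y=\rho x-\loss$,
\begin{equation}
\label{eq:star}
 x(X^*)\le x(X)+x(Y\setminus Y^*)+K\Lambda^2,\qquad
 y(X^*)\ge y(X)+y(Y\setminus Y^*).
\end{equation}
Since $R$ and $Y$ have opposite signs, (A3) also shows that $\mu(Y^*)-\mu(X^*)$
differs from $\mu(Y)-\mu(X)\ge0$ by at most $K\Lambda^2\le E$. Therefore
\begin{equation}
\label{eq:reserve}
 \mu(Y^*)\ge\mu(X^*)-E\ge(|X^*|-1)E .
\end{equation}

For a power of two $\kappa\le r$ and $0\le j\le\log_2\kappa$, define the integers
\[
 \gamma_j=K/2^j,\qquad s_j=\Lambda^2\kappa/2^j,\qquad
 V=\ceil{8s_jE/\gamma_j}=\ceil{8\Lambda^2\kappa E/K}.
\]
For $G\subseteq R$, let $N_j(G)$ be the number of distinct values
$\floor{x(S)/\gamma_j}$ over all $S\subseteq G$ with $|S|\le s_j$. We always have
$N_j(G)\le2s_jE/\gamma_j+2\le V$. The next lemma shows that almost the same bound
holds for a whole partition.

\begin{lemma}[Sparsity]
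\label{lem:sparsity}
Suppose that $m=|X^*\cap R_c|$ satisfies $\kappa/2<m\le\kappa$. If
$G_1,\dots,G_{2^j}$ partition $R_c$ and $|X^*\cap G_g|\le s_j$ for all $g$, then
$\sum_gN_j(G_g)=O(\Lambda^3V)$.
\end{lemma}

\begin{proof}
Write $s=s_j$, $\gamma=\gamma_j$, and $n_g=N_j(G_g)$, and order the parts so that
$n_1\ge n_2\ge\cdots$. Let $\ell_0=\floor{m/(10s)}\le2^j$. We claim that
\begin{equation}
\label{eq:claim}
 \ell\,n_\ell\le4(2V+1)\ln(2\ell)\qquad\text{for }1\le\ell\le\ell_0.
\end{equation}
Given the claim, the first $\ell_0$ parts contribute $O(\Lambda^2V)$. Each later
part contributes $O(\Lambda V/(\ell_0+1))$; for $\ell_0=0$ this follows from
$n_g\le V$. Since $\ell_0+1>m/(10s)>2^j/(20\Lambda^2)$, the lemma follows.

\emph{Moves.}
Suppose that~\eqref{eq:claim} fails for some $\ell$. Since $3s\ell\le m$, there
are disjoint sets $X_1,\dots,X_\ell\subseteq X^*\cap R_c$ of size $3s$ with
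$X_g\supseteq X^*\cap G_g$. Since $m\ge10s\ell\ge10$,
inequality~\eqref{eq:reserve} gives $\mu(Y^*)\ge(m-1)E\ge9s\ell E$. A single
vector has mass at most $2E$, so we can greedily choose disjoint sets
$Y_1,\dots,Y_\ell\subseteq Y^*$ with $7sE\le\mu(Y_g)\le9sE$.

For $g\le\ell$, each $S\subseteq G_g$ with $|S|\le s$ defines two \emph{moves at
$g$}. The first replaces $X_g$ by $S$ in $X^*$. The second does the same and also
deletes $Y_g$ from $Y^*$. If $R$ is positive, the first move changes
$x(X^*)+x(Y^*)$ by an amount in $[-6sE,-sE]$, and the second by an amount in
$[sE,8sE]$. If $R$ is negative, both intervals are negated.

The \emph{step} of a move with change $\theta$ is $\floor{\theta/\gamma}$. One kind
of move has its steps in $\set{-V,\dots,0}$ and the other in $\set{0,\dots,V}$.
For a fixed $g$ and a fixed kind, $\theta$ equals $x(S)$ plus a constant, so one
step corresponds to at most two values of $\floor{x(S)/\gamma}$. Each kind
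therefore has at least $n_\ell/2$ distinct steps at $g$. By Lemma~\ref{lem:zero},
there is a nonempty set $\Gamma$ and one move at each $g\in\Gamma$ such that the
steps sum to zero.

\emph{Applying the moves.}
Perform these moves together. No vector is used twice, since the inserted sets lie
in different parts $G_g$ and all of $X^*\cap G_g$ is removed. Each move lowers
$|X^*\cap R_c|$ by at least $2s$. So (A1) is preserved, and $\Phi$ drops by at
least $2s|\Gamma|/\kappa\ge|\Gamma|/2^j$. Within a class, $s$ vectors have no more
loss than any $3s$ vectors, and the deleted vectors of $Y^*$ have nonnegative
loss. So (A2) is preserved. Because the steps cancel, $x(X^*)+x(Y^*)$ grows by an
amount between $0$ and $\gamma|\Gamma|=K|\Gamma|/2^j$. This is at most $K$ times
the drop in $\Phi$, so (A3) is preserved. We have found an admissible pair with
smaller $\Phi$, a contradiction.
\end{proof}

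\begin{proof}[Proof of Lemma~\ref{lem:side}]
\emph{The algorithm.}
For each class $R_c$ and each power of two $\kappa\le r$, make the following
\emph{attempt}, which is based on the two-level color coding of~\cite{Bri17}.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Assign the vectors of $R_c$ independently and uniformly to the leaves of a
complete binary tree with $\kappa$ leaves. All merges at depth $j$ use granularity
$\gamma_j$.
\item At each leaf, repeat the following $\Lambda$ times. Color its vectors at
random with $\Lambda^2$ colors. For each color, form the table consisting of the
origin and the vectors of that color, and merge these tables one after another.
The table of the leaf is the union of the $\Lambda$ results.
\item At each inner node, from the bottom up, merge the tables of the two
children. Return the table of the root.
\end{enumerate}
As soon as the total width of its merges exceeds $c_1\Lambda^8V$, for a
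sufficiently large absolute constant $c_1$, the attempt is abandoned and returns
only the origin. Let $T_c$ consist of the origin and all points returned by the
attempts for $R_c$. We obtain $\Side(R)$ by merging the tables $T_c$ one after
another at granularity $K$.

\emph{Sizes and running time.}
Consider a table computed at a node of depth $j$, and let $G$ be the set of vectors
below that node. Its points are backed by subsets of $G$ of size at most $s_j$. At
a leaf, the slack is at most $2\Lambda^2\gamma_j$. If two siblings have slack
$a\gamma_{j+1}$, their parent has slack $2a\gamma_{j+1}+2\gamma_j=(a+2)\gamma_j$.
So the slack is always at most $4\Lambda^2\gamma_j$. It follows that every point
has $|y|=\Ot(\gamma_jF)$, and that every merge at this node has width at most
\begin{equation}
\label{eq:width}
 (4\Lambda^2+2)\,N_j(G).
\end{equation}
In particular, one merge has width $O(\Lambda^2V)$, and even an abandoned attempt
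has total width $\Ot(V)$. By Lemma~\ref{lem:merge}, an attempt takes expected time
$\Ot(|R_c|+V\sqrt F)$. There are at most $\Lambda^2$ attempts, and $V=\Ot(rE/K)$.

In the final merges, backing sets have at most $\Lambda^3r$ elements and the slack
is $O(\Lambda^3K)$. As $r\le K\le E$, all points have $|x|=\Ot(rE)$ and
$|y|=\Ot(KF)$, and the widths are $\Ot(rE/K)$. This proves (a) and the time bound.

\emph{Coverage.}
Fix a class with $m=|X^*\cap R_c|\ge1$, and consider the attempt with
$\kappa/2<m\le\kappa$, which exists by (A1). Except with probability
$\kappa\binom m\Lambda\kappa^{-\Lambda}\le\kappa2^{-\Lambda}$, every leaf receives
at most $\Lambda$ vectors of $X^*$. A coloring then gives these vectors distinct
colors with probability at least $1/2$. So, except with a further probability
$\kappa2^{-\Lambda}$, every leaf has such a coloring.

Suppose that both events occur. Then each node at depth $j$ has at most $s_j$
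vectors of $X^*$ below it, and Lemma~\ref{lem:sparsity} applies at every depth. A
leaf performs at most $\Lambda^3$ merges and an inner node performs one.
By~\eqref{eq:width}, the total width is $O(\Lambda^8V)$, so the attempt is not
abandoned. Errors obey the same recurrence as slacks, and hence the root covers
$v(X^*\cap R_c)$ with error $4\Lambda^2K$.

Classes with $m=0$ are covered by the origin. Thus $\Side(R)$ covers $v(X^*)$ with
error $O(\Lambda^3K)$, except with probability
$2\Lambda K2^{-\Lambda}\le2^{-\Lambda/2}$. Together with~\eqref{eq:star}, this
proves (b).
\end{proof}

\subsection{Vectors of Similar Size}

\begin{lemma}
\label{lem:uniform}
Let $I$ be a nonempty uniform collection, and let $K\le4nE$ be a power of two. In
expected time $\Ot(|I|+E\sqrt F)$ we can compute a table over $I$ whose points
have $|x|=\Ot(KE)$ and $|y|=\Ot(KF)$. For each fixed $X\subseteq I$ with
$|X|\le K$, it covers $v(X)$ with error $O(\Lambda^4K)$ with probability at least
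$1-\Lambda2^{-\Lambda/2}$.
\end{lemma}

\begin{proof}
Sort $I$ by $y/x$, in decreasing order if $I$ is positive and in increasing order
otherwise. Split a contiguous range $J$ of this order into a prefix $L$ and a
suffix $R$, and let $\rho$ be the ratio of a vector of $J$ adjacent to the split.
Then all vectors of $R$ and of $-L$ have nonnegative loss. Every $X\subseteq J$
satisfies
\begin{equation}
\label{eq:split}
 v(X)=v(L)+v(X\cap R)+v\bigl(-(L\setminus X)\bigr).
\end{equation}

\emph{Large $K$.}
If $K\Lambda^2>E$, return the sums of all prefixes of $I$ with at most $2K+2$
elements. The $x$-coordinates of consecutive prefix sums differ by at most $2E$,
and $x(X)$ lies between $0$ and $x(I)$. So some prefix $L$ has
$x(X)\le x(L)\le x(X)+2E$. Its mass is at most $2KE+2E$, so its sum is in the
table. By~\eqref{eq:split} with $J=I$ and the sign of the losses,
$y(X)-y(L)\le\rho\,(x(X)-x(L))\le0$. The error is at most $2E<2K\Lambda^2$. From
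now on assume $K\Lambda^2\le E$.

\emph{The recursion.}
For a range $J$ with $|J|\le2K$ we define a table $\All(J)$. If $|J|=1$, it
consists of the origin and $v(J)$. Otherwise, split $J$ as evenly as possible into
$L$ and $R$, and let $r\le K$ be the least power of two with $r\ge|J|/2$. The
translate $v(L)+\Side(-L)$ is a table over $L$, backed by complements. Let
$\All(J)$ be the union of two merges at granularity $K$:
\[
 \Side(R)\ \text{ with }\ \All(L),\qquad\text{and}\qquad
 v(L)+\Side(-L)\ \text{ with }\ \All(R).
\]

Fix $X\subseteq J$. First suppose that $\mu(X\cap R)\le\mu(L\setminus X)$. Apply
Lemma~\ref{lem:side}(b) to the subset $X\cap R$ of $R$ and to
$Y=-(L\setminus X)$. By~\eqref{eq:split},
\[
 v(X)=\bigl[v(X\cap R)+v(Y\setminus Y^*)\bigr]+\bigl[v(L)+v(Y^*)\bigr].
\]
The lemma says that $\Side(R)$ covers the first bracket. The second bracket is the
sum of a fixed subset of $L$, which we pass to $\All(L)$.

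In the other case, apply the lemma to the subset $-(L\setminus X)$ of $-L$ and to
$Y=X\cap R$. Now
\[
 v(X)=\bigl[v(L)+v(-(L\setminus X))+v(Y\setminus Y^*)\bigr]+v(Y^*).
\]
The bracket is covered by $v(L)+\Side(-L)$, and we pass the fixed set
$Y^*\subseteq R$ to $\All(R)$.

In both cases the analysis continues in only one half, with a set that does not
depend on the random choices. Each of the at most $\log_2(2K)$ steps adds
$O(\Lambda^3K)$ to the error and $2^{-\Lambda/2}$ to the failure probability.

By Lemma~\ref{lem:side}(a) and the logarithmic depth, the points of $\All(J)$ have
$|x|=\Ot(|J|E)$ and $|y|=\Ot(KF)$. So its two merges have width $\Ot(|J|E/K)$, and
the expected time spent on $J$ outside the recursive calls is
$\Ot((|J|/K)E\sqrt F)$. The ranges at one depth have total size at most $2K$.
Hence the whole recursion takes expected time $\Ot(E\sqrt F)$.

\emph{The top level.}
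If $|I|\le2K$, return $\All(I)$. Otherwise, let $L$ consist of the first $2K$
vectors and $R$ of the rest. Return the merge of $\Side(R)$, with $r=K$, and
$\All(L)$ at granularity $K$. If $|X|\le K$, then $\mu(X)\le2KE\le\mu(L)$, and so
$\mu(X\cap R)\le\mu(L\setminus X)$. The first case above therefore applies. This
adds one step to the analysis and $\Ot(|I|+E\sqrt F)$ to the expected time.
\end{proof}

\subsection{Arbitrary Vectors}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Round every $x_i$ up to a multiple of $\eps/(2n)$ and every $y_i$ down to a
multiple of $\delta/(2n)$. This uses at most half of the permitted error, and a
table over the rounded vectors is a table over the original ones. The sets $X$ of
interest now satisfy $\sum_X|x_i|\le2$ and $\sum_X|y_i|\le2$, so we discard the
vectors with a coordinate outside $[-2,2]$. Vectors with $x_i\le0\le y_i$ can only
help; we set them aside and add their sum to every point at the end. Of the other
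vectors, those with $y_i\le0\le x_i$ cannot help and are discarded.

In each remaining vector, the two coordinates are nonzero and have the same sign.
Group the vectors by this sign and by the powers of two $\alpha,\beta$ with
$|x_i|\in[\alpha,2\alpha)$ and $|y_i|\in[\beta,2\beta)$. There are at most
$\Lambda^2$ groups. The set $X$ has at most $K=\min\set{2/\alpha,2/\beta}$ vectors
in a group, and $K$ is a power of two between $1$ and $4nE$.

Within a group, replace each vector by
$(\ceil{x_iE/\alpha},\floor{y_iF/\beta})$ and apply Lemma~\ref{lem:uniform}. The
rounding adds at most $K$ to the error $O(\Lambda^4K)$. Map each point $(x,y)$ of
the resulting table to $(\ceil{\alpha x},\floor{\beta y})$. All groups now use the
common units $1/E$ and $1/F$. Because $K\alpha\le2$ and $K\beta\le2$, the error is
$O(\Lambda^4)$ in these units, and the points have $|x|=\Ot(E)$ and $|y|=\Ot(F)$.

Starting from the origin, merge the tables of all groups at granularity $1$. Each
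merge has width $\Ot(E)$, so the total expected time is $\Ot(n+E\sqrt F)$. In the
original units, the errors are $O(\Lambda^6/E)\le\eps/2$ and
$O(\Lambda^6/F)\le\delta/2$.

A fixed $X$ fails to be covered with probability at most
$\Lambda^32^{-\Lambda/2}$. After the first rounding, the sets of interest have only
$O(n^2/(\eps\delta))$ different sums. A union bound over one set for each sum
leaves a failure probability of $2^{-\Omega(\Lambda)}$.

To find a backing set, store all tables and trace the point backwards. At a merge,
scan one rounded input and look up the complementary point in the other. Each
stored table is scanned at most once.
\end{proof}

\subsection{Knapsack and Scheduling}

\begin{corollary}
\label{cor:knapsack}
An $(\eps,\delta)$-frontier of a 0-1 Knapsack instance, together with the items for
any one of its pairs, can be computed with high probability in expected time
$\Ot(n+\min\set{1/(\eps\sqrt\delta),\,1/(\delta\sqrt\eps)})$.
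\end{corollary}

\begin{proof}
Remove the items heavier than $t$, and assume that some item remains. The greedy
algorithm computes the fractional optimum $M$, which satisfies
$\OPT(t)\le M\le2\,\OPT(t)$. Apply Theorem~\ref{thm:front} to the vectors
$(w_i/t,\,p_i/M)$ with accuracies $\eps$ and $\delta/2$. For every $t'\le t$, an
optimal set for capacity $t'$ meets the hypothesis of the theorem. So the pairs
$(tx,My)$ form an $(\eps,\delta)$-frontier. For the second bound, use the vectors
$(-p_i/M,\,-w_i/t)$ with accuracies $\delta/2$ and $\eps$, and return the pairs
$(-ty,-Mx)$.
\end{proof}

\begin{corollary}
\label{cor:machines}
A schedule of $n$ jobs on two unrelated machines whose makespan is within a factor
$1+\eps$ of the optimum can be found with high probability in expected time
$\Ot(n+\eps^{-3/2})$.
\end{corollary}

\begin{proof}
Put each job on its faster machine, and let $\ell_1,\ell_2$ be the loads. We may
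assume that $M=\ell_1+\ell_2$ is positive. The optimal makespan lies in $[M/2,M]$.
Give job $j$ the vector $(a_j,b_j)/(2M)$ if it is on the second machine, and the
negative of this vector otherwise. Moving the jobs of a set $X$ to the other
machine produces the loads $\ell_1+2Mx(X)$ and $\ell_2-2My(X)$.

For an optimal $X$, each machine gives up load at most $M$ and receives load at
most $M$. Hence $\sum_X|x_j|\le1$ and $\sum_X|y_j|\le1$. Apply
Theorem~\ref{thm:front} with both accuracies $\eps/4$, choose the point that
minimizes $\max\set{\ell_1+2Mx,\ \ell_2-2My}$, and move its backing set. The
makespan exceeds the optimum by at most $\eps M/2$.
\end{proof}

\section{From Monotone Convolution to Knapsack}
\label{sec:reduction}

The following construction is a variant of the known reductions from convolution
to knapsack problems~\cite{CMWW19,KPS17,BC22}. We include it to show that nothing
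is lost in the exponent.

\begin{proposition}
\label{prop:reduction}
Let $A,B\in\set{0,\dots,U}^N$ be non-decreasing, where $1\le U=O(N)$, and let
$\eps=1/(300\max\set{N,U})$.
\begin{enumerate}[label=(\alph*)]
\item $A\star B$ can be read off from an $(\eps,\eps)$-frontier of an instance with
$2N$ items.
\item For $C\in\set{0,\dots,2U}^{2N-1}$, the number $\max_k((A\star B)[k]-C[k])$
can be read off from a weak approximation with accuracy $\eps$ of an instance with
$4N-1$ items.
\end{enumerate}
Both instances are constructed in time $O(N)$.
\end{proposition}

\begin{proof}
For $0\le i<N$, create an $A$-item with weight and profit $(5N+i,\ 5U+A[i])$ and a
$B$-item $(15N+i,\ 30U+B[i])$. Consider a capacity $20N+k$ with $0\le k\le2N-2$.
Without a $B$-item, at most four items fit, and their profit is at most $24U$. Two
$B$-items do not fit, and one $B$-item leaves room for at most one $A$-item. So an
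optimal set has one item of each kind, with indices $i+j\le k$. By monotonicity,
\begin{equation}
\label{eq:gadget}
 \OPT(20N+k)=35U+(A\star B)[k].
\end{equation}

For (a), let $t=22N-2$. Then $\eps t<1$ and $\eps\,\OPT(t)<1$. Since all weights
and profits are integers, $\OPT(20N+k)$ is the largest value of $\ceil Q$ over the
pairs of the frontier with $W<20N+k+1$.

For (b), add a $C$-item $(47N-k,\ 202U-C[k])$ for each $k$, and let $t=67N$. Two
$C$-items do not fit. A set without a $C$-item has profit at most
$67N\cdot31U/(15N)<139U$. The $k$-th $C$-item leaves capacity $20N+k$.
By~\eqref{eq:gadget}, the optimum is therefore
$237U+\max_k((A\star B)[k]-C[k])$, which lies in $[235U,239U]$. Both permitted
errors are again below $1$, so a weak approximation is feasible and optimal.
\end{proof}

Reversing the sequences and replacing each entry $a$ by $U-a$ turns the
non-decreasing $(\min,+)$ problem of~\cite{CDXZ22} into the $(\max,+)$ problem
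above.

\section{Provenance and Use of AI Tools}
\label{sec:prov}

This work began from the aliasing filter of~\cite{HMS26}, and
Section~\ref{sec:sparse} is an adaptation of that paper's argument, which in turn
builds on~\cite{CDXZ22}. Color coding, rounding along a tree, and grouping items by
size are standard. Exploiting sparse levels of a sumset tree is due
to~\cite{CLMZ24b}, and the sampling proof of Lemma~\ref{lem:zero} may well be
folklore. The contributions claimed here are the output-sensitive bound of
Theorem~\ref{thm:sparse}, the sparsity argument in the presence of profits
(Lemma~\ref{lem:sparsity}), the recursion of Lemma~\ref{lem:uniform}, and the
resulting running times. The proofs and the text were produced by an AI model and
have not been formally verified.

\end{document}
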